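\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\R}{{\cal R}}
\newcommand{\D}{{\cal D}}
\newcommand{\B}{{\cal B}}
\newcommand{\one}{{\bf 1}}

\title{On Reconstructing an Ergodic Transformation from a Single Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ergodic transformation $T$ of the unit interval is determined by almost every one of its orbits. Adams and Nobel showed that it can be estimated consistently from $x,Tx,\dots,T^nx$, provided that the invariant density lies between two known positive constants. We prove that some such prior knowledge is necessary. No scheme is consistent, even in probability, for all ergodic transformations with a smooth positive invariant density, and this remains true if the isomorphism class of $T$ is revealed in advance. Among the uniformly bounded families of densities whose members are each bounded away from zero, we determine exactly those which admit a consistent scheme. The same criterion governs the estimation of the transition probabilities of a stationary and ergodic Markov chain.
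\end{abstract}

\section{Introduction}

Perhaps the most basic problem of inference for a dynamical system is the following. An unknown measurable map $T$ preserves an unknown ergodic measure $\mu$. We watch the points $x,Tx,\dots,T^nx$ of one typical orbit, without any error, and we wish to recover $T$. The whole orbit certainly suffices, since the empirical distribution of the pairs $(T^tx,T^{t+1}x)$ converges to the copy of $\mu$ that sits on the graph of $T$. The question is whether one rule can turn finite pieces of the orbit into maps that converge to $T$. For continuous maps interpolation will do. If the points at which $T$ is evaluated were independent, the theorem of Stone \cite{St77} would supply a rule that works for all measurable maps and all $\mu$. Our purpose is to show that for orbits there is no such rule, and to find out what must be known about $\mu$ in order that there be one.

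The principal positive result is due to Adams and Nobel \cite{AN01}. Given a reference measure $\mu_0$ and a constant $M$, they construct a scheme which recovers every ergodic $T$ whose invariant measure satisfies $1/M\le d\mu/d\mu_0\le M$. Both $\mu_0$ and $M$ enter the definition of the scheme. For variants with noise see Nobel \cite{N01} and Nobel and Adams \cite{NA01}, and for a survey see McGoff, Mukherjee and Pillai \cite{MMP15}. This work leaves open whether the prior information is needed at all, and as far as we know the question has not been answered since.

Several neighboring problems are known to have no universal solution. Adams and Nobel \cite{AN98} proved this for the marginal density of an ergodic process, and Nobel \cite{N99} for the regression function of a general bivariate ergodic process. Hanneke \cite{H21} has a negative result on learning functions from a class of processes that includes nonstationary ones. Colbrook, Mezi\'c and Stepanenko \cite{CMS24} have negative results on spectral quantities of continuous maps. Gy\"orfi, Morvai and Yakowitz \cite{GMY98} showed that particular partitioning estimates fail to recover an irrational rotation, and in \cite{AN01} it is shown that one cannot in general make the measure of the set where the estimate differs from $T$ tend to zero. None of these statements excludes a universal scheme for approximating the map itself.

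We now fix the setting. Let $I=[0,1]$ and let $\lambda$ be Lebesgue measure. All sets and functions are Borel, and $\|\cdot\|$ is the $L^1$ norm with respect to Lebesgue measure. A density is a probability density on $I$, and it is called positive if it is so almost everywhere. We write $f_k\Rightarrow f$ when the measures $f_k\lambda$ converge weakly to $f\lambda$. A {\bf system} is a pair $(T,\mu)$, where $T:I\to I$ and $\mu$ is an ergodic $T$-invariant probability measure. The observations are $X_0^n=(X_0,\dots,X_n)$, where $X_0$ has distribution $\mu$ and $X_t=T^tX_0$.

\begin{definition}
A {\bf scheme} is a sequence of Borel functions $\hat T_n:I^{n+1}\times I\to I$. We also write $\hat T_n$ for the random map $\hat T_n(X_0^n,\cdot)$. The scheme is {\bf consistent} for $(T,\mu)$, almost surely or in probability, if
\[
\int|\hat T_n-T|\,d\mu\to0
\]
almost surely or in probability, respectively.
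\end{definition}

This is simply convergence in measure, so if $\mu$ has a positive density we may integrate with respect to $\lambda$ instead. Adams and Nobel use the {\bf weak topology}, in which convergence means that $\mu(\hat T_n^{-1}A\,\triangle\,T^{-1}A)\to0$ for every set $A$. Taking short intervals for $A$, one sees that this implies convergence in measure. Thus our negative results apply to the weak topology as well.

The property of a family of densities that turns out to matter is the following.

\begin{definition}
A family $\F$ of densities {\bf thins out} if there are $f,f_1,f_2,\ldots\in\F$, positive numbers $\eta_k\to0$ and a $\delta>0$ such that
\begin{equation}\label{thin}
f_k\Rightarrow f\quad\mbox{and}\quad \lambda(0<f_k<\eta_k)\ge\delta\ \mbox{ for all }k.
\end{equation}
\end{definition}

\begin{example}\label{ex}
A finite family does not thin out. Neither does the family of all densities which are at least $1/M$ wherever they do not vanish, nor the family of those with $\int|\log f|\,d\lambda\le M$. No upper bound is involved in these two cases, and in the first one the support is arbitrary.

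On the other hand, let $\epsilon>0$ and let $\psi$ be a $C^\infty$ function of period one and mean one which vanishes on an interval and satisfies $0\le\psi\le1+\epsilon$. Put
\[
f_k(x)=\frac1k+\Big(1-\frac1k\Big)\psi(kx),\qquad k=1,2,\dots
\]
Then $1/k\le f_k\le1+\epsilon$ and $f_k\Rightarrow f_1=1$. Since $f_k=1/k$ wherever $\psi(kx)=0$, this family thins out.
\end{example}

In \S2 we give an almost surely consistent scheme for every family that does not thin out. In particular, for convergence in measure the upper bound of Adams and Nobel can be dropped and their lower bound can be relaxed.

Our main result, in \S3, goes in the other direction. It implies that no scheme is consistent in probability for all systems whose density is one of the $f_k$ of Example~\ref{ex}. It does not help to be told that $T$ is isomorphic to a given Bernoulli shift, a given irrational rotation, or any other given ergodic automorphism. For uniformly bounded families whose members are each bounded away from zero, the two results together show that a consistent scheme exists if and only if the family does not thin out. In \S4 we see how complete the failure can be: along almost every orbit the estimates may be dense in the space of all maps.

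Finally, in \S5 we turn to Markov chains with values in $I$. We show that the same criterion decides whether their transition probabilities can be estimated, with no continuity or mixing assumption.

\section{Reconstruction of the Map for Families that Do Not Thin Out}

Fix a nonempty family $\F$. The estimate will be built by successive corrections whose sizes are bounded in advance by a summable sequence. In this way the late corrections, for which the data are not yet reliable, can do little harm. This device is that of Yakowitz, Gy\"orfi, Kieffer and Morvai \cite{YGKM99}, who obtain their bounds from a known Lipschitz constant.

Let $\G$ be a countable, uniformly dense set of continuous maps from $I$ to $I$, and fix an enumeration of the pairs $(g,r)$ with $g\in\G$ and $r=1,2,\dots$ Let $d$ be a metric for the weak convergence of probability measures on $I^2$, with $d(\gamma,\emptyset)=\infty$. For a density $f$ and a map $h:I\to I$, let $\gamma_{f,h}$ be the distribution of $(X,h(X))$ when $X$ has density $f$. The measures for which $g$ is a bad estimate at level $j$ form the set
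\[
\B(g,j)=\Big\{\gamma_{f,h}:\ f\in\F,\ h:I\to I,\ \int_{\{f>0\}}|g-h|\,d\lambda>2^{-j}\Big\}.
\]

For any probability measure $\gamma$ on $I^2$ put $g_0[\gamma]=0$. For $j\ge1$ select the first pair $(g,r)$ such that
\begin{equation}\label{select}
\|g-g_{j-1}[\gamma]\|\le2^{2-j}\quad\mbox{and}\quad d(\gamma,\B(g,j))>1/r,
\end{equation}
and put $g_j[\gamma]=g$. If there is no such pair put $g_j[\gamma]=g_{j-1}[\gamma]$. The distance to a set is continuous, so $g_j[\gamma]$ takes each of its countably many values on a Borel set of measures $\gamma$. Our scheme is
\begin{equation}\label{scheme}
\hat T_n=g_n[\gamma_n],\qquad\mbox{where }\ \gamma_n=\frac1n\sum_{t=0}^{n-1}\delta_{(X_t,X_{t+1})}.
\end{equation}

\begin{theorem}\label{pos}
Assume that $\F$ does not thin out. Then the scheme (\ref{scheme}) is almost surely consistent for every system with density in $\F$. If in addition the members of $\F$ are positive and have a common upper bound, then there is a scheme which converges almost surely in the weak topology for every such system.
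\end{theorem}

The first assertion rests on a lemma in which there is no randomness.

\begin{lemma}\label{graph}
Assume that $\F$ does not thin out. Let $f\in\F$ and $h:I\to I$, and let $\gamma_n$ be any probability measures converging weakly to $\gamma=\gamma_{f,h}$. Then
\[
\int|g_n[\gamma_n]-h|\,f\,d\lambda\to0.
\]
\end{lemma}

\begin{proof}
Fix $j\ge1$. There are an $\eta>0$ and a weak neighborhood $U$ of $f\lambda$ such that $\lambda(0<f'<\eta)\le2^{-j-1}$ whenever $f'\in\F$ and $f'\lambda\in U$. Otherwise, by shrinking $\eta$ and $U$, we would obtain a sequence as in (\ref{thin}). Put $\delta_j=\eta2^{-j-1}$. We claim that for $g\in\G$,
\begin{equation}\label{cert}
\int|g-h|\,f\,d\lambda<\delta_j\quad\mbox{implies}\quad d(\gamma,\B(g,j))>0.
\end{equation}
Indeed, the measures $\gamma'$ with first marginal in $U$ and $\int|g(x)-y|\,d\gamma'<\delta_j$ then form a neighborhood of $\gamma$. If $\gamma_{f',h'}$ lies in it and $f'\in\F$, then
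\[
\int_{\{f'>0\}}|g-h'|\,d\lambda\le\lambda(0<f'<\eta)+\delta_j/\eta\le2^{-j}.
\]
So this neighborhood misses $\B(g,j)$.

Write $e(g)=\int_{\{f>0\}}|g-h|\,d\lambda$. We show by induction on $j$ that for all large $n$ the function $g_j[\gamma_n]$ belongs to a finite set $\G_j$ whose members satisfy $e(g)\le2^{-j}$. For $j=0$ this is clear.

Let $g'\in\G_{j-1}$. The map which equals $h$ on $\{f>0\}$ and $g'$ elsewhere is within $2^{1-j}$ of $g'$ in norm. Approximating it in $L^1(\lambda+f\lambda)$, we find $g\in\G$ with $\|g-g'\|\le2^{2-j}$ and $\int|g-h|f\,d\lambda<\delta_j$. By (\ref{cert}) there is an $r$ such that $(g,r)$ satisfies (\ref{select}) for $\gamma_n$ whenever $n$ is large and $g_{j-1}[\gamma_n]=g'$. As $\G_{j-1}$ is finite, for all large $n$ some pair is selected at step $j$, and it comes from a fixed finite part of the enumeration. A pair $(g,r)$ which is selected for infinitely many $n$ has $d(\gamma,\B(g,j))\ge1/r$. Hence $\gamma\notin\B(g,j)$, that is, $e(g)\le2^{-j}$. This completes the induction.

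For $n\ge j$, the first inequality in (\ref{select}) gives $\|g_n[\gamma_n]-g_j[\gamma_n]\|\le2^{2-j}$. Therefore $\limsup_n e(g_n[\gamma_n])\le5\cdot2^{-j}$ for every $j$. It follows that $g_n[\gamma_n]\to h$ in $f\lambda$-measure, and these functions are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
Let $(T,f\lambda)$ be a system with $f\in\F$. By the ergodic theorem $\gamma_n\to\gamma_{f,T}$ almost surely, and the first assertion follows from Lemma~\ref{graph}.

For the second, let $C$ be the common bound. Choose a sequence of systems $(S^{(i)},f^{(i)}\lambda)$ with $f^{(i)}\in\F$ such that the measures $\gamma_{f^{(i)},S^{(i)}}$ are dense among those arising from all such systems. At time $n$ take the first $i\le n$ which minimizes $d(\gamma_n,\gamma_{f^{(i)},S^{(i)}})$. Denote the chosen system by $(S_n,f_n\lambda)$ and let $S_n$ be the estimate. Whenever $\gamma_n\to\gamma_{f,T}$ we have $\gamma_{f_n,S_n}\to\gamma_{f,T}$, and in particular $f_n\Rightarrow f$.

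Given a set $A$, put $B=T^{-1}A$, $E_n=S_n^{-1}A\,\triangle\,B$ and
\[
a_n=\int_{E_n}f_n\,d\lambda=\int|\one_B(x)-\one_A(y)|\,d\gamma_{f_n,S_n}.
\]
The same integral with respect to $\gamma_{f,T}$ is zero. Both marginals of all these measures are at most $C\lambda$. So replacing $\one_A$ and $\one_B$ by continuous functions within $\epsilon$ of them in norm changes each integral by at most $2C\epsilon$, and weak convergence gives $a_n\to0$. With $\eta_n=\sqrt{a_n}+1/n$,
\[
\lambda(E_n)\le\lambda(f_n<\eta_n)+a_n/\eta_n\to0,
\]
because the $f_n$ are positive and $\F$ does not thin out. Hence $\int_{E_n}f\,d\lambda\to0$.
\end{proof}

\section{Limitations for Families that Thin Out}

In this section and the next, $\tau$ is an arbitrary fixed invertible ergodic transformation of $(I,\lambda)$. A {\bf copy of $\tau$ with density $f$} is a system $(T,f\lambda)$ which is isomorphic to $(\tau,\lambda)$.

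\begin{theorem}\label{neg}
Let $f,f_1,f_2,\dots$ be positive densities which satisfy (\ref{thin}) for some $\eta_k\to0$ and $\delta>0$, and assume that $f_k\le Cf$ for some constant $C$. If a scheme is consistent in probability for all copies of $\tau$ with density in $\{f_1,f_2,\dots\}$, then there is a copy of $\tau$ with density $f$ for which it is not consistent in probability.
\end{theorem}

Applied to Example~\ref{ex}, this answers the question raised in the introduction.

\begin{corollary}\label{nouniv}
For every scheme and every $\epsilon>0$ there is a copy of $\tau$, with a $C^\infty$ density satisfying $0<\min f\le\max f\le1+\epsilon$, for which the scheme is not consistent in probability.
\end{corollary}

If the $f_k$ have a common upper bound and $f$ is bounded away from zero, then $f_k\le Cf$ for some $C$. So Theorems~\ref{pos} and~\ref{neg} combine as follows.

\begin{corollary}\label{iff}
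Let the members of $\F$ have a common upper bound, and let each of them be bounded away from zero. The following are equivalent.
\begin{itemize}
\item[(a)] $\F$ does not thin out.
\item[(b)] Some scheme converges almost surely in the weak topology for all systems with density in $\F$.
\item[(c)] Some scheme is consistent in probability for all copies of $\tau$ with density in $\F$.
\end{itemize}
\end{corollary}

Here is the idea of the proof of Theorem~\ref{neg}. The density $f_k$ gives very little weight to a set $H_k$ of substantial length. A map preserving $f_k\lambda$ can therefore be altered at will on $H_k$ with almost no effect on its short orbits, and a consistent scheme must eventually discover the alteration. Now $f$ is a mixture of $f_k$ and another density. So a map preserving $f\lambda$ may have a definite proportion of very long orbit segments which imitate the altered map, and after seeing one of these the scheme is wrong on most of $H_k$. We repeat this infinitely often. As in other constructions by stages, for instance in Morvai and Weiss \cite[\S5]{MW07}, each stage has to preserve the errors provoked by the earlier ones.

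The difficulty is that the imitation must be carried out by an invertible map which preserves $f\lambda$, and that it must deceive a scheme which is merely measurable. We shall therefore work with noisy observations of $\tau$ and remove the noise only in the limit.

Let $\Sigma$ be the compact space of sequences $(\omega,X_0,X_1,\dots)$ with entries in $I$. By an {\bf event} we mean a Borel subset of $\Sigma$ that depends on finitely many coordinates. We shall use two kinds of measures on $\Sigma$, and under both of them $\omega$ is uniformly distributed.

A {\bf coding} for $f$ is a map $\phi:I\to I$ which carries $\lambda$ to $f\lambda$ and is one-to-one on a set of full measure. Putting $X_t=\phi(\tau^t\omega)$ defines a measure $P_\phi$. Under it $X_0,X_1,\dots$ is a stationary orbit of $T_\phi=\phi\tau\phi^{-1}$, which is a copy of $\tau$ with density $f$.

A {\bf channel} for $f$ is a function $\kappa(\omega,x)\ge0$ on $I^2$ with marginals $1$ and $f$. That is, $\int\kappa(\omega,x)\,dx=1$ and $\int\kappa(\omega,x)\,d\omega=f(x)$ almost everywhere. It defines the measure $P_\kappa$ under which, given $\omega$, the $X_t$ are independent with densities $\kappa(\tau^t\omega,\cdot)$.

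A {\bf requirement} is a pair $(A,c)$ consisting of an event and a number. A measure $P$ satisfies it if $P(A)>c$. A finite list $\R$ of requirements is {\bf $f$-feasible} if all of them are satisfied by $P_\kappa$ for a single channel $\kappa$ for $f$. The empty list is $f$-feasible, since $\kappa(\omega,x)=f(x)$ is a channel. We say that $P_k\to P$ {\bf on events} if $P_k(A)\to P(A)$ for every event $A$. In that case any list satisfied by $P$ is satisfied by $P_k$ for all large $k$.

Suppose that the first marginals of $\kappa,\kappa'\ge0$ are bounded by $C$. Changing one factor at a time and using the invariance of $\lambda$, we get
\begin{equation}\label{tele}
\int\Big|\prod_{t=0}^n\kappa(\tau^t\omega,x_t)-\prod_{t=0}^n\kappa'(\tau^t\omega,x_t)\Big|\,d\omega\,dx_0\cdots dx_n\le(n+1)C^n\|\kappa-\kappa'\|.
\end{equation}
In particular, for each event $A$ the probability $P_\kappa(A)$ is a Lipschitz function of the channel.

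We also need Rokhlin's lemma (see Halmos \cite{Ha56}): for every $r$ and $\epsilon>0$ there is a set $B$ such that $B,\tau B,\dots,\tau^{r-1}B$ are disjoint and their union has measure greater than $1-\epsilon$. Our first lemma allows us to repair small errors in the marginals.

\begin{lemma}\label{repair}
Let $\kappa\ge0$ be integrable on $I^2$ with marginals $a,b$. Let $a',b'\ge0$ have the same finite integral, and put $\epsilon=\|a-a'\|+\|b-b'\|$. Then there is a $\kappa'\ge0$ with marginals $a',b'$ such that $\|\kappa-\kappa'\|\le3\epsilon$.
\end{lemma}

\begin{proof}
Let
\[
\kappa^0(\omega,x)=\kappa(\omega,x)\min\Big(1,\frac{a'(\omega)}{a(\omega)}\Big)\min\Big(1,\frac{b'(x)}{b(x)}\Big),
\]
where a minimum is read as $1$ if the denominator vanishes. The marginals of $\kappa^0$ satisfy $a^0\le a'$ and $b^0\le b'$, and
\[
\|\kappa-\kappa^0\|\le\|(a-a')_+\|+\|(b-b')_+\|\le\epsilon.
\]
The missing mass $s=\|a'-a^0\|=\|b'-b^0\|$ is thus at most $2\epsilon$. If $s=0$ take $\kappa'=\kappa^0$. Otherwise add $(a'-a^0)(\omega)\,(b'-b^0)(x)/s$ to $\kappa^0$.
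\end{proof}

The next two lemmas show that we may pass from $f$ to a weakly close density, and that we may form mixtures.

\begin{lemma}\label{tilt}
Let $f$ be positive, $f_k\Rightarrow f$ and $f_k\le Cf$. For every channel $\kappa$ for $f$ there are channels $\kappa_k$ for $f_k$ such that $P_{\kappa_k}\to P_\kappa$ on events.
\end{lemma}

\begin{proof}
Put $\rho_k=f_k/f$, so that $0\le\rho_k\le C$. We have $\int\rho_kv\,d\lambda\to\int v\,d\lambda$ whenever $v$ is $f$ times a continuous function. Such functions are dense in $L^1(\lambda)$, so the same holds for every integrable $v$. Sums of products of functions of one variable are dense in $L^1(I^{n+2})$. Hence for every event $A$ determined by $(\omega,X_0^n)$,
\begin{equation}\label{weakstar}
\int_A\prod_{t=0}^n\kappa(\tau^t\omega,x_t)\rho_k(x_t)\,d\omega\,dx_0\cdots dx_n\to P_\kappa(A).
\end{equation}
The second marginal of $\kappa(\omega,x)\rho_k(x)$ is $f_k$. Its first marginal is bounded by $C$ and tends to $1$ almost everywhere. By Lemma~\ref{repair} there are channels $\kappa_k$ for $f_k$ with $\|\kappa_k-\kappa\rho_k\|\to0$. Now apply (\ref{tele}) and (\ref{weakstar}).
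\end{proof}

Mixtures will be imitated by means of almost invariant sets. The use of such sets to mislead an estimator goes back to an example of Shields (see \cite[p.~60]{GHSV89} and \cite{GMY98}).

\begin{lemma}\label{mix}
Let $\kappa_1,\dots,\kappa_m$ be channels for $f_1,\dots,f_m$, and let $(w_1,\dots,w_m)$ be a probability vector. Then there are channels $\kappa^r$ for $\sum_iw_if_i$ such that $P_{\kappa^r}\to\sum_iw_iP_{\kappa_i}$ on events.
\end{lemma}

\begin{proof}
Take a Rokhlin tower of height $r$ and measure greater than $1-1/r$. Divide its base in the proportions $w_i$, and do the same with the complement of the tower. Let $E_i^r$ consist of the column over the $i$-th part of the base together with the $i$-th part of the complement. Then $\lambda(E_i^r)=w_i$, and the points $\omega$ and $\tau\omega$ lie in different sets of this partition with probability at most $2/r$.

It follows that every weak limit point in $L^2$ of $\one_{E_i^r}$, as $r\to\infty$, is $\tau$-invariant. By ergodicity it is the constant $w_i$. Since indicators are uniformly bounded, we obtain
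\begin{equation}\label{equi}
\int_{E_i^r}v\,d\lambda\to w_i\int v\,d\lambda\qquad\mbox{for every integrable }v.
\end{equation}

Let $\tilde\kappa^r(\omega,x)=\kappa_i(\omega,x)$ for $\omega\in E_i^r$. This is a channel for some density. By (\ref{equi}) that density tends to $\sum_iw_if_i$ almost everywhere, and hence in norm by Scheff\'e's lemma. Outside a set of measure $2n/r$ the points $\omega,\tau\omega,\dots,\tau^n\omega$ all lie in the same $E_i^r$. So for an event $A$ determined by $(\omega,X_0^n)$,
\[
\Big|P_{\tilde\kappa^r}(A)-\sum_i\int_{E_i^r}P_{\kappa_i}(A\mid\omega)\,d\omega\Big|\le\frac{2n}r.
\]
By (\ref{equi}) the sum tends to $\sum_iw_iP_{\kappa_i}(A)$. It remains to correct the second marginal of $\tilde\kappa^r$ by Lemma~\ref{repair} and to use (\ref{tele}).
\end{proof}

We turn to the removal of the noise. Divide $I$ into $N$ equal intervals $J_1,\dots,J_N$. For a permutation $\pi$ of $\{1,\dots,N\}$ let $\phi_\pi$ be the interval exchange which translates $J_j$ onto $J_{\pi(j)}$, and let
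\[
\kappa_\pi=N\sum_{j=1}^N\one_{J_j\times J_{\pi(j)}}.
\]
This is a channel for the density $1$. It is classical that doubly stochastic operators can be approximated weakly by transformations (Brown \cite{Br66}). We need an approximation on arbitrary Borel events, and we get it by choosing $\pi$ at random. Hiding a dependence in the low order digits of the data is also the mechanism of Shah and Peters \cite{SP20}.

\begin{lemma}\label{perm}
Every $1$-feasible list is satisfied by $P_{\kappa_\pi}$ for some $\pi$, and $N$ may be taken arbitrarily large.
\end{lemma}

\begin{proof}
Let $\kappa$ be a channel for $1$ such that $P_\kappa$ satisfies the list. Divide $I$ into $q$ equal intervals, which we call blocks. Averaging $\kappa$ over the products of two blocks keeps its marginals, and for large $q$ changes it little in norm. Moreover, the rational doubly stochastic matrices are dense among all doubly stochastic matrices. By (\ref{tele}) we may thus assume that $\kappa=qp_{ii'}$ on the product of the $i$-th and the $i'$-th blocks, where $(p_{ii'})$ is rational and doubly stochastic.

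Let $N=qL$, where $L\to\infty$ through values for which all the $Lp_{ii'}$ are integers. Each block consists of $L$ of the intervals $J_j$. Choose $\pi$ uniformly among the permutations which, for all $i$ and $i'$, send exactly $Lp_{ii'}$ intervals from block $i$ into block $i'$.

Fix $s$, and reveal the images of $s$ distinct intervals one at a time. By symmetry, given the earlier images, an interval of block $i$ goes into block $i'$ with probability $(Lp_{ii'}-O(s))/(L-O(s))$. Its image is then uniform among the $L-O(s)$ unused intervals of that block. Compare this with choosing the $s$ images independently, an interval of block $i$ going to each interval of block $i'$ with probability $p_{ii'}/L$. The variational distance between the two joint distributions tends to zero, uniformly in the choice of the $s$ intervals.

Given $\pi$, take two independent samples $(\omega,X_0^n)$ and $(\omega',Y_0^n)$ from $P_{\kappa_\pi}$. Since $\tau$ is aperiodic, the $2n+2$ points $\tau^t\omega$, $\tau^t\omega'$, $0\le t\le n$, are almost surely distinct. With probability tending to one they therefore lie in distinct intervals $J_j$. By the preceding paragraph, the joint distribution of the two samples, averaged over $\pi$, converges in variation to that of two independent samples from $P_\kappa$. Thus for each event $A$,
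\[
E\,P_{\kappa_\pi}(A)\to P_\kappa(A)\qquad\mbox{and}\qquad E\big[P_{\kappa_\pi}(A)^2\big]\to P_\kappa(A)^2.
\]
By Chebyshev's inequality $P_{\kappa_\pi}(A)\to P_\kappa(A)$ in probability. As the list is finite, for large $L$ most permutations satisfy all of it.
\end{proof}

The following lemma produces actual transformations. Forcing a limit of couplings to be the graph of an isomorphism by countably many approximate conditions is familiar from the category proofs of the isomorphism theorems, see Burton, Keane and Serafin \cite{BKS00}.

\begin{lemma}\label{realize}
Let $f$ be positive, let $\R_0$ be an $f$-feasible list, and let $\D_1,\D_2,\dots$ be sets of requirements. Assume that for each $k$, every $f$-feasible list containing $\R_0$ remains $f$-feasible when a suitable member of $\D_k$ is added to it. Then there is a coding $\phi$ for $f$ such that $P_\phi$ satisfies $\R_0$ and at least one member of each $\D_k$.
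\end{lemma}

\begin{proof}
The distribution function of $f$ is a homeomorphism of $I$ which carries $f\lambda$ to $\lambda$. Applied to all the $X_t$, it puts the channels and codings for $f$ in one-to-one correspondence with those for $1$, and it takes events to events. So we may assume that $f=1$.

We construct $1$-feasible lists $\R_0\subset\R_1\subset\cdots$. Given $\R_{k-1}$, we enlarge it in three steps.
\begin{itemize}
\item[(i)] Add a member of $\D_k$ so that the list stays feasible. By Lemma~\ref{perm} the new list is satisfied by some $P_k=P_{\kappa_\pi}$ with $N\ge2^k$. Put $\phi_k=\phi_\pi$.
\item[(ii)] Add the requirement $(G_k,1-2^{-k})$, where $G_k$ is the event that
\[
|\omega-\phi_k^{-1}(X_0)|\le2^{-k}\quad\mbox{and}\quad|X_t-\phi_k(\tau^t\omega)|\le2^{-k}\ \mbox{ for }0\le t\le k.
\]
Note that $P_k(G_k)=1$.
\item[(iii)] For each $(A,c)$ on the list after step (ii), use the inner regularity of $P_k$ to choose a compact event $K\subset A$ and a number $c'>c$ with $P_k(K)>c'$. Add all these pairs $(K,c')$.
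\end{itemize}
The resulting list $\R_k$ is satisfied by $P_k$, so it is feasible.

Let $P$ be a weak limit point of the $P_k$. Every requirement $(A,c)$ that ever appears acquires a companion $(K,c')$, and $P_k(K)>c'$ for all large $k$. Since $K$ is closed, $P(A)\ge P(K)\ge c'>c$. Thus $P$ satisfies all the lists $\R_k$.

Under $P$ both $\omega$ and $X_0$ are uniformly distributed. By the Borel--Cantelli lemma, $P$-almost surely $G_k$ occurs for all large $k$. With $\phi=\limsup_k\phi_k$ this gives, $P$-almost surely,
\[
X_t=\phi(\tau^t\omega)\ \mbox{ for all }t\qquad\mbox{and}\qquad\omega=\lim_k\phi_k^{-1}(\phi(\omega)).
\]
So $\phi$ preserves $\lambda$, it is one-to-one on a set of full measure, and $P=P_\phi$.
\end{proof}

Up to now the scheme has played no part. The last lemma says that a consistent scheme can be made to draw any picture we like on a rarely visited set, without disturbing the requirements already imposed.

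\begin{lemma}\label{plant}
Let $f,f_1,f_2,\dots$ be positive densities with $f_k\Rightarrow f$ and $f_k\le Cf$, and let $H_k$ be sets with $\int_{H_k}f_k\,d\lambda\to0$. Assume that the scheme $\{\hat T_n\}$ is consistent in probability for all copies of $\tau$ with density in $\{f_1,f_2,\dots\}$. Let $\R$ be an $f$-feasible list, let $W:I\to I$ and $0<\epsilon<1$, and define the events
\[
A_{k,n}=\Big\{\int_{H_k}|\hat T_n-W|\,d\lambda<\epsilon\Big\}.
\]
Then for every sufficiently large $k$, the list $\R\cup\{(A_{k,n},1-\epsilon)\}$ is $f_k$-feasible for all but finitely many $n$.
\end{lemma}

\begin{proof}
Write $\mu_k=f_k\lambda$. Let $\kappa$ be a channel for $f$ such that $P_\kappa$ satisfies $\R$, and take $\kappa_k$ from Lemma~\ref{tilt}. We first modify $\kappa_k$ so that every visit to a point $x\in H_k$ is followed by a point near $W(x)$.

Divide $I$ into equal intervals $V_1,\dots,V_q$ of length less than $\epsilon/4$. Put
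\[
H_{k,j}=H_k\cap W^{-1}V_j,\qquad s_j=\mu_k(H_{k,j}),\qquad s=\mu_k(H_k).
\]
As $k\to\infty$ we have $s\to0$ and $\mu_k(V_j)\to\int_{V_j}f\,d\lambda>0$. So for large $k$ we have $s<1/3$ and $s<\mu_k(V_j\setminus H_k)$ for all $j$. Inside the base of a Rokhlin tower of height two choose disjoint sets $B_j$ with $\lambda(B_j)=s_j$, omitting the indices with $s_j=0$. Their union $B$ is disjoint from $\tau B$.

Let $\sigma(\omega,\cdot)$ be the density of $\mu_k(\,\cdot\mid H_{k,j})$ for $\omega\in B_j$, the density of $\mu_k(\,\cdot\mid V_j\setminus H_k)$ for $\omega\in\tau B_j$, and zero for all other $\omega$. The first marginal of $\sigma$ is $\one_{B\cup\tau B}$. Its second marginal $e$ satisfies
\[
e\le f_k,\qquad e=f_k\ \mbox{ on }H_k,\qquad\|e\|=2s.
\]
By Lemma~\ref{repair} there is a $\sigma'\ge0$ with marginals $1-\one_{B\cup\tau B}$ and $f_k-e$ such that $\|\sigma'-\kappa_k\|\le12s$. Then $\kappa_k'=\sigma+\sigma'$ is a channel for $f_k$, and $\|\kappa_k'-\kappa_k\|\le14s$. By (\ref{tele}), $P_{\kappa_k'}$ satisfies $\R$ for all large $k$. Fix such a $k$.

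The function $\sigma'$ vanishes almost everywhere on $I\times H_k$ and on $(B\cup\tau B)\times I$. So under $P_{\kappa_k'}$, almost surely, $X_0\in H_{k,j}$ implies $\omega\in B_j$, and this in turn implies $X_1\in V_j$. Hence the event
\[
D=\{X_0\notin H_k\}\cup\{|X_1-W(X_0)|<\epsilon/4\}
\]
has probability one. Since $f_k$ is positive, there is a $\theta>0$ such that $\mu_k(E)<\theta$ implies $\lambda(E)<\epsilon/4$. The list $\R_0=\R\cup\{(D,1-\theta)\}$ is $f_k$-feasible. If $\phi$ is a coding for $f_k$ and $P_\phi$ satisfies $\R_0$, then the set of $x\in H_k$ with $|T_\phi x-W(x)|\ge\epsilon/4$ has $\mu_k$-measure less than $\theta$, and therefore
\begin{equation}\label{near}
\int_{H_k}|T_\phi-W|\,d\lambda\le\epsilon/2.
\end{equation}

Suppose now that $\R\cup\{(A_{k,n},1-\epsilon)\}$ fails to be $f_k$-feasible for $n=n_1<n_2<\cdots$. Then every channel for $f_k$ whose measure satisfies $\R$ gives probability at least $\epsilon$ to each of the complements $A_{k,n_i}^c$. Thus Lemma~\ref{realize} applies to $f_k$, $\R_0$ and $\D_i=\{(A_{k,n_i}^c,\epsilon/2)\}$. It yields a coding $\phi$ for $f_k$ which satisfies (\ref{near}) and has $P_\phi(A_{k,n_i}^c)>\epsilon/2$ for all $i$. Consequently
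\[
P_\phi\big(\|\hat T_{n_i}-T_\phi\|\ge\epsilon/2\big)>\epsilon/2\qquad\mbox{for all }i.
\]
This contradicts the consistency of the scheme for the copy $T_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
Let $\mu=f\lambda$ and $H_k=\{f_k<\eta_k\}$. Then $\lambda(H_k)\ge\delta$ and $\int_{H_k}f_k\,d\lambda\le\eta_k\to0$.

Every map $T$ which preserves $\mu$ has $\mu(T\le a)=\mu([0,a])$. Since $f$ is positive, we can choose $0<a<1$ so that $\lambda(T\le a)\le\delta/2$ for all such $T$. It follows that $\int_{H_k}T\,d\lambda\ge a\delta/2$ for all $k$. Define the events $A_{k,n}$ as in Lemma~\ref{plant}, with $W=0$ and $\epsilon=a\delta/4$. Then
\begin{equation}\label{wrong}
\mbox{on }A_{k,n},\quad\|\hat T_n-T\|>\epsilon\ \mbox{ for every $T$ which preserves }\mu.
\end{equation}

Necessarily $C\ge1$. Put $w=1/(2C)$ and $f_k'=(f-wf_k)/(1-w)$. These are densities with
\[
f_k'\Rightarrow f,\qquad f_k'\le2f,\qquad f=wf_k+(1-w)f_k'.
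\]
Let $\D_i$ consist of the requirements $(A_{k,n},w/2)$ with $k\ge1$ and $n\ge i$. We check the hypothesis of Lemma~\ref{realize}, with $\R_0$ empty.

Let $\R$ be $f$-feasible and let $i$ be given. For large $k$, Lemma~\ref{tilt} gives a channel $\kappa'$ for $f_k'$ such that $P_{\kappa'}$ satisfies $\R$. Lemma~\ref{plant} gives an $n\ge i$ and a channel $\kappa$ for $f_k$ such that $P_\kappa$ satisfies $\R$ and $P_\kappa(A_{k,n})>1/2$. The mixture $wP_\kappa+(1-w)P_{\kappa'}$ satisfies $\R\cup\{(A_{k,n},w/2)\}$. By Lemma~\ref{mix} this list is $f$-feasible, as required.

Lemma~\ref{realize} now provides a coding $\phi$ for $f$ such that $P_\phi$ satisfies a member of each $\D_i$. By (\ref{wrong}),
\[
P_\phi\big(\|\hat T_n-T_\phi\|>\epsilon\big)>w/2
\]
for infinitely many $n$. So the scheme is not consistent in probability for $T_\phi$.
\end{proof}

\begin{remark}
Any fixed accuracy $\epsilon>0$ can be achieved with no prior knowledge at all. Let $\hat T_n$ be the first $g$ in an enumeration of $\G$ for which $\frac1n\sum_{t<n}|g(X_t)-X_{t+1}|<\epsilon$, and zero if there is none. By the ergodic theorem the choice is eventually made from a finite set, and each $g$ chosen infinitely often has $\int|g-T|\,d\mu\le\epsilon$. Thus $\limsup_n\int|\hat T_n-T|\,d\mu\le\epsilon$ almost surely for every system. Corollary~\ref{nouniv} shows that no way of letting $\epsilon$ decrease with the data makes this rule universally consistent.
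\end{remark}

\begin{remark}
For uniformly bounded densities, $f_k\Rightarrow f$ just means that $\int_Af_k\,d\lambda\to\int_Af\,d\lambda$ for every set $A$. So statements (a) and (b) of Corollary~\ref{iff} do not involve the topology of $I$. By the isomorphism theorem for measure spaces, they are equivalent on any Polish space, with a nonatomic reference probability in the role of $\lambda$.
\end{remark}

\begin{remark}
The hypothesis $f_k\le Cf$ cannot be omitted from Theorem~\ref{neg}. With $f_k$ as in Example~\ref{ex}, put
\[
v_k=4^k\one_{(0,8^{-k})},\qquad v=\sum_{k\ge1}v_k,\qquad\tilde f_k=(1-2^{-k})f_k+v_k.
\]
Neither $\{1\}$ nor $\{\tilde f_1,\tilde f_2,\dots\}$ thins out, but their union does. However, $\int v\,d\lambda=1$ while $\int v\tilde f_k\,d\lambda\ge2^k$. The ergodic averages of $v$ therefore tell us eventually which of the two schemes of Theorem~\ref{pos} to use. We do not have an exact criterion for arbitrary unbounded families.
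\end{remark}

\section{Limitations for Lebesgue Measure Preserving Transformations}

The errors produced in the last section have a fixed size and a fixed positive probability. We shall now see that success on a certain countable family of smooth densities forces a much more drastic failure on the uniform density.

For $m\ge3$ take a $C^\infty$ function $b_m\ge0$ of period one which is positive exactly on $(0,2/m)$ modulo one. Define
\[
\psi_m(x)=\frac{m\,b_m(x)}{\sum_{i=0}^{m-1}b_m(x+i/m)},\qquad
f_{m,k,i}(x)=\frac1k+\Big(1-\frac1k\Big)\psi_m\Big(kx+\frac im\Big).
\]
Let $\F_0$ consist of the $f_{m,k,i}$ with $k\ge m\ge3$ and $0\le i<m$. These are $C^\infty$ densities with values in $[1/k,m]$, and
\begin{equation}\label{avg}
\frac1m\sum_{i=0}^{m-1}f_{m,k,i}=1.
\end{equation}

\begin{theorem}\label{dense}
There is a scheme which is almost surely consistent for all systems with density in $\F_0$. On the other hand, let $\{\hat T_n\}$ be any scheme which is consistent in probability for all copies of $\tau$ with density in $\F_0$. Then there is a Lebesgue measure preserving copy of $\tau$ such that, for almost every initial point, every map from $I$ to $I$ is the limit in $L^1(\lambda)$ of a subsequence of $\{\hat T_n\}$.
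\end{theorem}

\begin{proof}
Since $f_{m,k,i}$ has period $1/k$, any sequence in $\F_0$ along which $k\to\infty$ converges weakly to $1$, which is not in $\F_0$. Only finitely many members have a given $k$. Hence a sequence in $\F_0$ with a limit in $\F_0$ takes finitely many values. So $\F_0$ does not thin out, and Theorem~\ref{pos} gives the first assertion.

Let $W_1,W_2,\dots$ run through $\G$, taking each value infinitely often. Let $\D_j$ consist of the requirements
\[
\big(\{\|\hat T_n-W_j\|<2^{-j}\},\ 1-2^{-j}\big),\qquad n\ge j.
\]
Suppose that $j$ and a $1$-feasible list $\R$ are given. Put $\epsilon=2^{-j-1}$, fix $m\ge2/\epsilon$, and let $H_{k,i}$ be the set where $\psi_m(kx+i/m)=0$. Then $\lambda(H_{k,i})\ge1-\epsilon$, while $f_{m,k,i}$ gives this set mass at most $1/k$.

For each of the $m$ values of $i$ apply Lemma~\ref{plant} to the sequence $(f_{m,k,i})_{k\ge m}$, with $f=1$, $C=m$ and $W=W_j$. We may choose one $k$, and then one $n\ge j$, which serve for all $i$. This gives channels $\kappa_i$ for $f_{m,k,i}$ such that $P_{\kappa_i}$ satisfies $\R$ and
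\[
P_{\kappa_i}\big(\|\hat T_n-W_j\|<2\epsilon\big)>1-\epsilon.
\]
By (\ref{avg}) and Lemma~\ref{mix}, $\R$ remains $1$-feasible when the corresponding member of $\D_j$ is added.

Lemma~\ref{realize} yields a coding $\phi$ for $1$ and times $n_j\ge j$ such that
\[
P_\phi\big(\|\hat T_{n_j}-W_j\|\ge2^{-j}\big)<2^{-j}.
\]
By the Borel--Cantelli lemma, $\|\hat T_{n_j}-W_j\|\to0$ along almost every orbit of $T_\phi$. Every tail of the sequence $W_j$ is dense in norm among the maps from $I$ to $I$, and the second assertion follows.
\end{proof}

\section{Estimation of the Transition Probabilities for Markov Processes}

Now let $\{X_t\}$ be a stationary and ergodic Markov chain with values in $I$ and marginal distribution $\mu$. Given a function $u:I\to I$, we wish to estimate
\[
h(x)=E\big(u(X_1)\mid X_0=x\big).
\]
For $u=\one_A$ this is the probability of a transition from $x$ into $A$, and for $u(x)=x$ it is the autoregression function. In \cite{YGKM99} such functions are estimated under a known Lipschitz bound. Here $h$ is only assumed to be measurable.

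Divide $I$ into $q_n=\lceil n^{1/4}\rceil$ equal cells. For a sequence $y=(y_0,\dots,y_{n-1})$, let $(\Pi_ny)_t$ be the average of the $y_s$ over those $s<n$ for which $X_s$ lies in the same cell as $X_t$. Let $Y_{n,0},\dots,Y_{n,n-1}$ be the result of applying $\Pi_n$ to $u(X_1),\dots,u(X_n)$. With the notation of \S2, our estimate is
\[
\hat h_n=g_n[\bar\gamma_n],\qquad\mbox{where }\ \bar\gamma_n=\frac1n\sum_{t=0}^{n-1}\delta_{(X_t,Y_{n,t})}.
\]

\begin{theorem}\label{markov}
Assume that $\F$ does not thin out. For every stationary and ergodic Markov chain whose marginal density belongs to $\F$,
\[
\int|\hat h_n-h|\,d\mu\to0\quad\mbox{almost surely.}
\]
\end{theorem}

A stationary orbit of $T$ is a Markov chain whose autoregression function is $T$. So Corollary~\ref{iff} supplies a converse.

\begin{corollary}
Let $\F$ be as in Corollary~\ref{iff}. An estimator of the autoregression function which is consistent in $L^1(\mu)$, for all stationary and ergodic Markov chains with marginal density in $\F$, exists if and only if $\F$ does not thin out. This holds both for almost sure consistency and for consistency in probability. In particular, no estimator is consistent for all stationary and ergodic Markov chains with values in $I$.
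\end{corollary}

To prove the theorem we show that the cell averages are accurate at the observed points, whatever may happen elsewhere. The successors of the visits to each cell are controlled by Hoeffding's inequality, with no appeal to mixing. For countable alphabets this technique appears in Morvai and Weiss \cite{MW07}.

\begin{lemma}\label{denoise}
For every stationary and ergodic Markov chain with values in $I$,
\[
\frac1n\sum_{t=0}^{n-1}|Y_{n,t}-h(X_t)|\to0\quad\mbox{almost surely.}
\]
\end{lemma}

\begin{proof}
For each of the $q_n$ cells $Q$ put
\[
M_{n,Q}=\sum_{t=0}^{n-1}\one_Q(X_t)\big(u(X_{t+1})-h(X_t)\big).
\]
By the Markov property this is a sum of $n$ martingale differences bounded by one. The martingale form of Hoeffding's inequality \cite{Ho63} gives
\[
P\big(|M_{n,Q}|>n^{2/3}\big)\le2e^{-n^{1/3}/2}.
\]
Sum over $Q$ and apply the Borel--Cantelli lemma. We find that almost surely, for all large $n$, $\frac1n\sum_Q|M_{n,Q}|\le q_nn^{-1/3}$, and this tends to zero.

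Let $g\in\G$ and let $o_n(g)$ be its largest oscillation over a cell. Write
\[
u(X_{t+1})=\big(u(X_{t+1})-h(X_t)\big)+(h-g)(X_t)+g(X_t)
\]
and apply $\Pi_n$, which is a contraction in the $\ell^1$ norm. This gives
\[
\frac1n\sum_{t=0}^{n-1}|Y_{n,t}-h(X_t)|\le\frac1n\sum_Q|M_{n,Q}|+\frac2n\sum_{t=0}^{n-1}|h-g|(X_t)+o_n(g).
\]
By the ergodic theorem, almost surely for all $g\in\G$, the right side tends to $2\int|h-g|\,d\mu$. The infimum of this quantity over $\G$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{markov}]
Let $f\in\F$ be the marginal density. By the ergodic theorem, the empirical distribution of the pairs $(X_t,h(X_t))$ converges weakly to $\gamma_{f,h}$ almost surely. Testing against Lipschitz functions and using Lemma~\ref{denoise}, we see that $\bar\gamma_n$ has the same limit. The theorem now follows from Lemma~\ref{graph}.
\end{proof}

\end{document}
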